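\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Partitions into prime powers via coprimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{restricted partitions, prime powers, saddle-point method}
\subjclass[2020]{11P82, 11P55}

\begin{abstract}
Let $p_{\mathbb P_k}(n)$ count the partitions of $n$ into $k$-th powers of
primes. Extending work of Vaughan, Gafni found an asymptotic formula for
$p_{\mathbb P_k}(n)$ with relative error $O(n^{-1/(2k+3)})$. Her proof uses
Weyl sums over primes, the Siegel--Walfisz theorem and complete exponential
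sums. We give a short proof which needs only two facts about the parts: they
are pairwise coprime, and their counting function obeys Chebyshev's bounds.
It yields the smaller relative error $O(n^{-1/(k+1)}(\log n)^{k/(k+1)})$,
both for $p_{\mathbb P_k}(n)$ and for its first difference.
\end{abstract}

\maketitle

\section{Introduction and background}\label{intro}

Given a set $\mathcal A$ of positive integers, write $p_{\mathcal A}(n)$ for
the number of \emph{partitions} of $n$ with parts in $\mathcal A$, that is,
of unordered representations of $n$ as a sum of elements of $\mathcal A$,
with repetition allowed. Hardy and Ramanujan \cite{HR18} determined its
asymptotic behavior when $\mathcal A=\mathbb N$. Our subject is the set
$\mathbb P_k=\{p^k: p \text{ prime}\}$, which was treated by Vaughan
\cite{Vau} for $k=1$ and by Gafni \cite{Gaf} for every $k$. We give an
elementary proof of their formula (Theorem \ref{main}). The formula involves
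an implicitly defined radius, so we first record its explicit, but weaker,
consequence.

\begin{theorem}[Gafni]\label{explicit}
For each $k\in\mathbb N$ there are constants $C_1,C_2>0$ such that, as
$n\to\infty$,
\[
p_{\mathbb P_k}(n)\sim C_1 n^{-\frac{2k+1}{2k+2}}(\log n)^{-\frac{k}{2k+2}}
\exp\left(C_2\frac{n^{\frac1{k+1}}}{(\log n)^{\frac{k}{k+1}}}(1+o(1))\right).
\]
\end{theorem}

\begin{remark*}
The $o(1)$ can absorb the factors in front of the exponential. The real
precision of the result lies in Theorem \ref{main}.
\end{remark*}

\subsection{Earlier results and methods}
For partitions into primes, the size of the logarithm is classical.

\begin{theoremletter}[Hardy--Ramanujan, \cite{HR17}]\label{thmA}
As $n\to\infty$, one has
$\log p_{\mathbb P_1}(n)\sim 2\pi\sqrt{n/(3\log n)}$.
\end{theoremletter}

\noindent
Cohen Antonir and Shapira \cite{CS} recently deduced Theorem \ref{thmA} from
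the prime number theorem by an elementary induction. Their result concerns
only the logarithm. Saddle-point formulas for partition functions themselves
were developed in a general setting by Roth and Szekeres \cite{RS} and by
Richmond \cite{Ric}, and Mitsui \cite{Mit} studied partitions into $k$-th
powers of primes below a given bound. In view of this older literature, with
which we have not made a detailed comparison, we claim no priority for the
size of our error term. What we offer is the proof.

The argument of \cite{Gaf} is an application of the circle method. It treats
the minor arcs with an estimate of Kawada and Wooley for Weyl sums over
primes, and the major arcs with the Siegel--Walfisz theorem and a study of
complete exponential sums. The arc at the origin is then cut into three
ranges. For ordinary $k$-th powers, Tenenbaum, Wu and Li \cite{TWL} gave a
saddle-point treatment which still uses Weyl's inequality. Debruyne and
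Tenenbaum then dispensed with Weyl sums for a large class of sets.

\begin{theoremletter}[{Debruyne--Tenenbaum, \cite[Lemma 3.1]{DT}}]\label{thmB}
Suppose that $|\mathcal A\cap[1,t]|\sim ct^\sigma$ with $c,\sigma>0$, and
that $\mathcal A\setminus q\mathbb N$ is infinite for every $q\ge2$. Let
$\Psi_{\mathcal A}$ be the generating function of $p_{\mathcal A}$, and let
$e^{-1/X}$ be the saddle-point radius for its $n$-th coefficient. Then, for
fixed $1<\beta<1+\sigma/2$ and $B>0$,
\[
\int_{X^{-\beta}\le|\theta|\le\pi}
\Psi_{\mathcal A}(e^{-1/X+i\theta})e^{-in\theta}\,d\theta
\ll X^{-B}\Psi_{\mathcal A}(e^{-1/X}).
\]
\end{theoremletter}

\noindent
This is the closest earlier work that we know. The set $\mathbb P_k$ satisfies
neither the growth hypothesis of Theorem \ref{thmB} nor the hypothesis of
meromorphic continuation in the main theorems of \cite{DT} and of the recent
extension \cite{OY}. The proof of Theorem \ref{thmB} does appear adaptable to
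$\mathbb P_k$. It starts from a product inequality, and away from the origin
it proceeds through Dirichlet's approximation theorem, a count of the parts in
dyadic intervals, and three cases according to the quality of the
approximation.

We take from \cite{DT} the product inequality \eqref{product} and its use near
the origin. The rest of that argument is replaced here by a single remark: two
fractions with small coprime denominators cannot be very close unless both are
integers. For finite sets of parts, the underlying principle that coprimality
weakens every pole other than $z=1$ is classical; see for instance Bateman and
Erd\H{o}s \cite{BE}. Near the origin we compare the integrand with a Gaussian
on the whole arc at once, as is customary for local limit theorems
\cite[Ch.~XVI]{Fel}. No result mentioned in this subsection is used in our
proofs.

\subsection{The full asymptotic formula}
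The letters $a$ and $b$ will always denote elements of $\mathbb P_k$. In the
notation of \cite{Gaf}, we have for $|z|<1$
\[
\Psi(z)=\sum_{n\ge0}p_{\mathbb P_k}(n)z^n=\prod_a(1-z^a)^{-1}=e^{\Phi(z)},
\qquad \Phi(z)=\sum_a\sum_{j\ge1}\frac{z^{ja}}{j},
\]
and for integers $m\ge0$ we put
\begin{equation}\label{Phim}
\Phi_{(m)}(z)=\left(z\frac{d}{dz}\right)^m\Phi(z)
=\sum_a\sum_{j\ge1}j^{m-1}a^mz^{ja}.
\end{equation}
On $(0,1)$ the function $\Phi_{(1)}$ increases continuously from $0$ to
$\infty$. Hence the equations
\begin{equation}\label{saddle}
\Phi_{(1)}(\rho)=n,\qquad \rho=e^{-1/X}
\end{equation}
determine $\rho=\rho(n)\in(0,1)$ and $X=X(n)>0$, and $X\to\infty$ with $n$.
The sizes of these quantities are as follows; compare
\cite[Proposition 1.2]{Gaf}.

\begin{proposition}\label{growth}
Let $\kappa=\zeta(1+\frac1k)\Gamma(2+\frac1k)$. As $n\to\infty$,
\begin{equation}\label{Xsize}
X=\left(\frac{n\log n}{\kappa}\right)^{\frac{k}{k+1}}
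\left(1+\frac{k}{k+1}\frac{\log\log n}{\log n}
+O\left(\frac1{\log n}\right)\right),
\end{equation}
and for each fixed $m\ge0$,
\begin{equation}\label{Phisize}
\Phi_{(m)}(\rho)=\frac{\Gamma(m+\frac1k)}{\Gamma(1+\frac1k)}\,nX^{m-1}
\left(1+O\left(\frac1{\log n}\right)\right).
\end{equation}
\end{proposition}

Here is the main theorem. Its proof does not depend on Proposition
\ref{growth}.

\begin{theorem}\label{main}
Fix $k\in\mathbb N$ and let $\rho=\rho(n)$. As $n\to\infty$,
\[
p_{\mathbb P_k}(n)=\frac{\rho^{-n}\Psi(\rho)}{\sqrt{2\pi\Phi_{(2)}(\rho)}}
\left(1+O\left(n^{-\frac1{k+1}}(\log n)^{\frac{k}{k+1}}\right)\right).
\]
\end{theorem}

\noindent
In particular the relative error is $O(n^{-1/(2k+3)})$, which is
\cite[Theorem 1.3]{Gaf}.

\subsection{Proof of Theorem \ref{explicit} given Theorem \ref{main}}
Take $m=0$ and $m=2$ in \eqref{Phisize} to get
\[
\log\left(\rho^{-n}\Psi(\rho)\right)=\frac nX+\Phi(\rho)\sim(k+1)\frac nX,
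\qquad \Phi_{(2)}(\rho)\sim\left(1+\frac1k\right)nX.
\]
After substituting \eqref{Xsize}, Theorem \ref{main} gives Theorem
\ref{explicit} with
\[
C_1=\frac{\kappa^{k/(2k+2)}}{\sqrt{2\pi(1+1/k)}},\qquad
C_2=(k+1)\kappa^{k/(k+1)}.
\]

\subsection{The difference function}
A few more lines give \cite[Theorem 1.4]{Gaf}, again with the smaller error
term.

\begin{theorem}\label{difference}
Fix $k\in\mathbb N$ and let $\rho=\rho(n)$. As $n\to\infty$,
\[
p_{\mathbb P_k}(n+1)-p_{\mathbb P_k}(n)
=\frac{\rho^{-n}\log(1/\rho)\Psi(\rho)}{\sqrt{2\pi\Phi_{(2)}(\rho)}}
\left(1+O\left(n^{-\frac1{k+1}}(\log n)^{\frac{k}{k+1}}\right)\right).
\]
\end{theorem}

\noindent
Dividing this by the formula of Theorem \ref{main} and using \eqref{Xsize},
we recover Gafni's corollary.

\begin{corollary}
As $n\to\infty$,
\[
p_{\mathbb P_k}(n+1)-p_{\mathbb P_k}(n)\sim
\left(\frac{\kappa}{n\log n}\right)^{\frac{k}{k+1}}p_{\mathbb P_k}(n).
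\]
\end{corollary}

\subsection{Organization and notation}
Section \ref{method} explains the idea and its scope, and Section
\ref{growthsec} proves Proposition \ref{growth}. The complete proof of Theorem
\ref{main} occupies Sections \ref{setup}--\ref{mainterm}, which can be read
without the two sections before them. Section \ref{diffsec} treats the
difference function.

We write $e(\alpha)=e^{2\pi i\alpha}$, and $\|\alpha\|$ is the distance from
$\alpha$ to $\mathbb Z$. The counting function of the parts is
$A(t)=\pi(t^{1/k})$. Constants implied by $O$, $\ll$ and $\asymp$ may depend on
$k$ and on the order $m$ of a derivative, and $n$ is taken sufficiently large.

We quote two standard results, both valid for $y\ge2$ (see
\cite[Chs.~2 and 6]{MV}). The first is Chebyshev's estimate
$\pi(y)\asymp y/\log y$, which says that
\begin{equation}\label{cheb}
A(t)\asymp t^{1/k}/\log t\qquad(t\ge2^k).
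\end{equation}
The second, used only in Section \ref{growthsec}, is the prime number theorem
in the form $\pi(y)=y/\log y+O(y/\log^2y)$.

\section{A general method for pairwise coprime parts}\label{method}

Consider the factor $(1-z^a)^{-1}$, with $a\le X$, on the circle
$z=\rho e(\alpha)$. Its modulus has a peak of width about $1/X$ at each
fraction $\alpha=r/a$, and off these peaks it is below its maximum by at least
a constant factor. Every factor has a peak at $\alpha=0$, and together these
produce a Gaussian. But if $a,b\le\sqrt X$ are coprime, their other peaks are
at least $1/(ab)\ge1/X$ apart. Away from the origin, therefore, all but one of
the parts up to $\sqrt X$ save a constant factor. The total saving exceeds any
power of $X$, and no information on the distribution of the parts in residue
classes is needed.

Indeed, let $\mathcal A$ be any set of pairwise coprime positive integers whose
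counting function satisfies $A(2t)\ll A(t)$ and $A(t)/\log t\to\infty$ as
$t\to\infty$. The first condition gives $A(rX)\ll r^{O(1)}A(X)$ for $r\ge1$,
which is enough for Lemma \ref{moments}, and the second gives \eqref{minor}.
The only other use of \eqref{cheb} is to express $A(X)$ in terms of $n$. Thus
Sections \ref{setup}--\ref{diffsec} prove the analogues of Theorems \ref{main}
and \ref{difference} for $\mathcal A$, with relative error
$O_{\mathcal A}(1/A(X))$. For example, $\mathcal A$ may consist of the $k$-th
powers of any set of primes of positive lower relative density.

\section{Proof of Proposition \ref{growth}}\label{growthsec}

The following estimate is obtained in \cite{Gaf} by contour integration. We
derive it by partial summation.

\begin{lemma}\label{pnt}
For fixed $m\ge0$, as $X\to\infty$,
\[
\Phi_{(m)}(e^{-1/X})=\zeta\left(1+\frac1k\right)\Gamma\left(m+\frac1k\right)
\frac{X^{m+\frac1k}}{\log X}\left(1+O\left(\frac1{\log X}\right)\right).
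\]
\end{lemma}

\begin{proof}
Uniformly for $y>0$, we have
\begin{equation}\label{uniform}
A(yX)=\frac{k(yX)^{1/k}}{\log X}
+O\left((yX)^{1/k}\,\frac{1+\log^2y}{\log^2X}\right).
\end{equation}
For $y\ge X^{-1/2}$ this follows from the prime number theorem, since then
$1/\log(yX)=1/\log X+O(|\log y|/\log^2X)$. For $y<X^{-1/2}$ it follows from
$A(yX)\le(yX)^{1/k}$ and $\log^2y\ge\frac14\log^2X$.

Put $h(t)=t^me^{-t}$. Since $h(s)=-\int_s^\infty h'(t)\,dt$, formula
\eqref{Phim} gives
\[
\Phi_{(m)}(e^{-1/X})=X^m\sum_{j\ge1}\frac1j\sum_a h\left(\frac{ja}X\right)
=-X^m\sum_{j\ge1}\frac1j\int_0^\infty A\left(\frac{tX}j\right)h'(t)\,dt.
\]
Insert \eqref{uniform} with $y=t/j$. The main term is the stated one because
$-k\int_0^\infty t^{1/k}h'(t)\,dt=\Gamma(m+\frac1k)$. The error is
$O(X^{m+1/k}/\log^2X)$ because
\[
\sum_{j\ge1}j^{-1-1/k}\int_0^\infty
t^{1/k}\left(1+\log^2(t/j)\right)|h'(t)|\,dt<\infty.\qedhere
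\]
\end{proof}

The proposition now follows by the same inversion as in \cite{Gaf}. By
\eqref{saddle} and the case $m=1$ of the lemma,
\begin{equation}\label{invert}
X^{\frac{k+1}k}=\frac{k+1}{k}\cdot\frac{n\log X}{\kappa}
\left(1+O\left(\frac1{\log X}\right)\right).
\end{equation}
Taking logarithms shows first that $\log X\asymp\log n$, and then that
$\frac{k+1}k\log X=\log n+\log\log n+O(1)$. Substitution in \eqref{invert}
gives \eqref{Xsize}. Dividing the formula of Lemma \ref{pnt} by its case $m=1$
gives \eqref{Phisize}. \qed

\section{Proof of Theorem \ref{main}: The setup}\label{setup}

Let $\rho$ and $X$ be given by \eqref{saddle}, and put
\[
N=A(X),\qquad g(\alpha)=\Phi(\rho e(\alpha))-\Phi(\rho)-2\pi in\alpha.
\]
Note that $N\le X$. Cauchy's formula on the circle $|z|=\rho$ reads
\begin{equation}\label{cauchy}
p_{\mathbb P_k}(n)=\rho^{-n}\Psi(\rho)\int_{-1/2}^{1/2}e^{g(\alpha)}\,d\alpha.
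\end{equation}
We use one major arc and its complement,
\[
\mathfrak M=\left\{\alpha:|\alpha|\le\frac1{2X}\right\},\qquad
\mathfrak m=\left\{\alpha:\frac1{2X}<|\alpha|\le\frac12\right\}.
\]
Of the derivatives of $\Phi$ we need only the order of magnitude.

\begin{lemma}\label{moments}
For fixed $m\ge1$, we have $\Phi_{(m)}(\rho)\asymp NX^m$.
\end{lemma}

\begin{proof}
Write $t=a/X$. As $j^{m-1}\asymp\binom{j+m-2}{m-1}$, the binomial series shows
that the contribution of the part $a$ to \eqref{Phim} is
\[
a^m\sum_{j\ge1}j^{m-1}e^{-jt}\asymp X^m\frac{t^me^{-t}}{(1-e^{-t})^m}
\asymp X^m(1+t)^me^{-t}.
\]
The $N$ parts with $t\le1$ give the lower bound. For each $r\in\mathbb N$, the
number of parts with $r-1<t\le r$ is at most $A(rX)\ll rN$, by \eqref{cheb}.
The upper bound follows since $\sum_r r(1+r)^me^{-r}$ converges.
\end{proof}

The case $m=1$ gives $n\asymp NX\asymp X^{1+1/k}/\log X$. Hence
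$\log X\asymp\log n$, so that $X\asymp(n\log n)^{k/(k+1)}$ and
\begin{equation}\label{Nsize}
N\asymp n/X\asymp n^{\frac1{k+1}}(\log n)^{-\frac{k}{k+1}}.
\end{equation}
Our aim is therefore a relative error $O(1/N)$.

\section{Proof of Theorem \ref{main}: Arc estimates}\label{arcs}

\begin{lemma}\label{key}
We have
\[
|e^{g(\alpha)}|\le
\begin{cases}
\exp(-NX^2\alpha^2)&\text{if }\alpha\in\mathfrak M,\\[2pt]
2^{-(A(\sqrt X)-1)/2}&\text{if }\alpha\in\mathfrak m.
\end{cases}
\]
\end{lemma}

\begin{proof}
From $|1-\rho^ae(a\alpha)|^2=(1-\rho^a)^2+4\rho^a\sin^2(\pi a\alpha)$ we obtain
\[
|e^{g(\alpha)}|=\frac{|\Psi(\rho e(\alpha))|}{\Psi(\rho)}
=\prod_a\left(1+\frac{\sin^2(\pi a\alpha)}{\sinh^2(a/2X)}\right)^{-1/2}.
\]
Let $d_a=\|a\alpha\|/a$ be the distance from $\alpha$ to the nearest fraction
$r/a$ with $r\in\mathbb Z$. Then $|\sin(\pi a\alpha)|\ge2ad_a$, while
$\sinh(a/2X)\le a/X$ for $a\le X$. No factor exceeds $1$, so
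\begin{equation}\label{product}
|e^{g(\alpha)}|\le\prod_{a\le X}\left(1+4X^2d_a^2\right)^{-1/2}.
\end{equation}

If $\alpha\in\mathfrak M$, then $d_a=|\alpha|$ for all $N$ parts $a\le X$. The
first bound follows from the inequality $1+y\ge e^{y/2}$, applied with
$y=4X^2\alpha^2\in[0,1]$.

If $\alpha\in\mathfrak m$, then at most one part $a\le\sqrt X$ has
$d_a<1/(2X)$. For suppose that $a,b\le\sqrt X$ are distinct and that $r/a$ and
$s/b$ are both at distance less than $1/(2X)$ from $\alpha$. Then
$|rb-sa|<ab/X\le1$, so $rb=sa$. Since $a$ and $b$ are coprime, $r/a$ is an
integer, contrary to $\|\alpha\|>1/(2X)$. Thus at least $A(\sqrt X)-1$ of the
factors in \eqref{product} are at most $2^{-1/2}$.
\end{proof}

By \eqref{cheb} we have $A(\sqrt X)/\log X\to\infty$, and consequently
\begin{equation}\label{minor}
\int_{\mathfrak m}|e^{g(\alpha)}|\,d\alpha\ll X^{-4}\le X^{-2}N^{-3/2}.
\end{equation}

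\section{Proof of Theorem \ref{main}: The main term}\label{mainterm}

We have $g(0)=0$, and $g'(0)=0$ by \eqref{saddle}. For $m\ge2$ and all real
$\alpha$,
\[
g^{(m)}(\alpha)=(2\pi i)^m\Phi_{(m)}(\rho e(\alpha))\ll\Phi_{(m)}(\rho)\ll NX^m,
\]
by the positivity of the coefficients in \eqref{Phim} and Lemma \ref{moments}.
Put
\[
v=-2\pi^2\Phi_{(2)}(\rho)\alpha^2,\qquad \lambda=g'''(0)/6,\qquad
u=X\sqrt N\,\alpha.
\]
Taylor's formula, with remainders of order three and four, gives
\[
g(\alpha)-v\ll |u|^3/\sqrt N,\qquad g(\alpha)-v=\lambda\alpha^3+O(u^4/N).
\]

Let $\alpha\in\mathfrak M$. By Lemmas \ref{key} and \ref{moments}, both
$\Re g(\alpha)$ and $v$ are at most $-cu^2$, for some $c=c(k)>0$. Hence
$|e^z|\le e^{-cu^2}$ on the segment from $v$ to $g(\alpha)$. Taylor's formula
for $e^z$ along this segment yields
\begin{align}
e^{g(\alpha)}&=e^v+(g(\alpha)-v)e^v
+O\left(|g(\alpha)-v|^2e^{-cu^2}\right)\nonumber\\
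&=e^v+\lambda\alpha^3e^v+O\left(N^{-1}(u^4+u^6)e^{-cu^2}\right).\label{local}
\end{align}

Integrate this over $\mathfrak M$, noting that $d\alpha=du/(X\sqrt N)$. The
term $\lambda\alpha^3e^v$ is odd and contributes nothing, and the error term
contributes $O(X^{-1}N^{-3/2})$. Outside $\mathfrak M$ we have $|u|>\sqrt N/2$,
so that $e^v\le4N^{-1}u^2e^{-cu^2}$. The integral of $e^v$ may therefore be
extended to $\mathbb R$ at the same cost. Since
$\Phi_{(2)}(\rho)\asymp NX^2$, we conclude that
\begin{equation}\label{major}
\int_{\mathfrak M}e^{g(\alpha)}\,d\alpha
=\int_{-\infty}^{\infty}e^{-2\pi^2\Phi_{(2)}(\rho)\alpha^2}\,d\alpha
+O\left(X^{-1}N^{-3/2}\right)
=\frac{1+O(1/N)}{\sqrt{2\pi\Phi_{(2)}(\rho)}}.
\end{equation}
By \eqref{minor}, the integral over $\mathfrak m$ is absorbed in this error
term. Theorem \ref{main} follows from \eqref{cauchy} and \eqref{Nsize}. \qed

\section{Proof of Theorem \ref{difference}}\label{diffsec}

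Applying Cauchy's formula to $n$ and $n+1$ on the same circle $|z|=\rho(n)$,
we get
\[
p_{\mathbb P_k}(n+1)-p_{\mathbb P_k}(n)
=\rho^{-n}\Psi(\rho)\int_{-1/2}^{1/2}w(\alpha)e^{g(\alpha)}\,d\alpha,
\qquad w(\alpha)=e^{1/X-2\pi i\alpha}-1.
\]
As $w$ is bounded, \eqref{minor} shows that $\mathfrak m$ contributes
$O(X^{-2}N^{-3/2})$ to the integral. On $\mathfrak M$ we have
\[
w(\alpha)=X^{-1}-2\pi i\alpha+O(X^{-2}).
\]
By Lemma \ref{key}, the last term contributes $O(X^{-3}N^{-1/2})$, which is
$O(X^{-2}N^{-3/2})$ because $N\le X$. For the middle term, multiply
\eqref{local} by $\alpha$. Since $|\alpha|\le1/X$ and
$\lambda\alpha^4\ll u^4/(NX)$, this gives
\[
\alpha e^{g(\alpha)}=\alpha e^v+O\left((NX)^{-1}(u^4+u^6)e^{-cu^2}\right).
\]
The function $\alpha e^v$ is odd, so the middle term also contributes
$O(X^{-2}N^{-3/2})$. The first term is evaluated by \eqref{major}. Altogether,
\[
\int_{-1/2}^{1/2}w(\alpha)e^{g(\alpha)}\,d\alpha
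=\frac{1+O(1/N)}{X\sqrt{2\pi\Phi_{(2)}(\rho)}}.
\]
Since $1/X=\log(1/\rho)$, the theorem follows from \eqref{Nsize}. \qed

\end{document}
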